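\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\aqprod}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\keywords{Partitions, frequency moments, Ramanujan congruences, irregular primes,
modular forms modulo $\ell$}

\subjclass[2020]{Primary 11P83, 11F33}

\title{Sums of powers of parts with congruences modulo 5, 7, 11, and 389}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
Let $S_r(n)$ be the sum of the $r$th powers of the parts of all partitions of $n$.
For every odd $r$ and every prime $\ell$, we give a necessary and sufficient
condition for a Ramanujan congruence $S_r(\ell n+\beta)\equiv0\pmod{\ell}$.
No regular prime $\ell\ge13$ has a nontrivial congruence. However, $5$, $7$, and
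$11$ are not the only primes that occur, since $S_{199}(389n+308)$ is always
divisible by $389$.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as a sum of positive integers, called
parts, without regard to order. Thus $4$ has the five partitions $4$, $3+1$,
$2+2$, $2+1+1$, and $1+1+1+1$. The number of partitions of $n$ is written $p(n)$.
Ramanujan proved that $p(\ell n+\beta)\equiv0\pmod{\ell}$ for all $n$ when
\begin{align}\label{EqRamanujan}
	(\ell,\beta)\in\{(5,4),\,(7,5),\,(11,6)\}.
\end{align}
A congruence of this shape, with $\ell$ prime and $0\le\beta<\ell$, is called a
Ramanujan congruence. Building on work of Kiming and Olsson \cite{KO}, Ahlgren and
Boylan \cite{AB} proved that $p(n)$ has no others. We consider the same question
for the frequency moments $S_r(n)$, obtained by adding the $r$th powers of all parts
of all partitions of $n$. For instance, $S_3(4)=64+28+16+10+4=122$.

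Our notation for products and divisor sums is
\begin{align*}
	\aqprod{q}{q}{\infty}&=\prod_{j=1}^\infty(1-q^j),
	&\sigma_r(n)&=\sum_{d\mid n}d^r,
\end{align*}
and $B_k$ is the $k$th Bernoulli number. We write $\ell\mid B_k$ when $\ell$ divides
the numerator of $B_k$. An odd prime $\ell$ is irregular if this happens for some
even $k$ with $2\le k\le\ell-3$, and is regular otherwise. Exactly $p(n-jm)$
partitions of $n$ contain the part $m$ at least $j$ times, so
\begin{align}\label{EqGenFunction}
	\sum_{n=0}^\infty S_r(n)q^n
	&=
	\frac{1}{\aqprod{q}{q}{\infty}}\sum_{m=1}^\infty\frac{m^rq^m}{1-q^m}
	=
	\frac{1}{\aqprod{q}{q}{\infty}}\sum_{n=1}^\infty\sigma_r(n)q^n.
\end{align}

For $r\ge1$, the residue of $S_r(n)$ modulo $\ell$ depends on $r$ only modulo
$\ell-1$. Since $S_1(n)=np(n)$, we have $S_r(\ell n)\equiv0\pmod{\ell}$ whenever
$r\equiv1\pmod{\ell-1}$, and we call this congruence trivial. Bal
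\cite[Theorem 5.1]{Bal} used modular forms of half-integral weight to prove
Ramanujan congruences for $S_3$ and $S_7$; for a treatment by $q$-series see
\cite{QSeries}. In the range that Bal examined, every congruence with $r$ odd and
$\beta\ne0$ has $\ell\in\{5,7,11\}$ and reduces to one for $S_1$, $S_3$, or $S_7$.
This leaves open whether the theorem of Ahlgren and Boylan extends to the odd
frequency moments. Our first result shows that it does not.

\begin{theorem}\label{TheoremCongruence}
For all $n\ge0$,
\begin{align*}
	S_{199}(389n+308)\equiv0\pmod{389}.
\end{align*}
\end{theorem}

Our main result is a criterion that covers all odd $r$ and all primes. Modulo $2$
and $3$ we have $S_r(n)\equiv np(n)$ for odd $r$, and the values at $n=1,2$ show
that only the trivial congruence holds. For a prime $\ell\ge5$ we set
\begin{align*}
	a&=\left\lceil\frac{\ell}{24}\right\rceil,
	&D&=\frac{\ell^2-1}{24},
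	&\delta&=\ell a-D=\frac{\ell(24a-\ell)+1}{24},
\end{align*}
so that $0<\delta<\ell$ and $24\delta\equiv1\pmod{\ell}$. For even $j$, let $d(j)$
be the dimension of the space of modular forms of weight $j$ for
$\mathrm{SL}_2(\Z)$. In particular, $d(j)=0$ exactly when $j<0$ or $j=2$.

\begin{theorem}\label{TheoremMain}
Let $\ell\ge5$ be prime, let $r\ge1$ be odd, and let $0\le\beta<\ell$. Define $k$ by
$k\equiv r+1\pmod{\ell-1}$ and $2\le k\le\ell-1$. Then
\begin{align}\label{EqCongruence}
	S_r(\ell n+\beta)\equiv0\pmod{\ell}\qquad\text{for all }n\ge0
\end{align}
if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $k=2$ and $\beta=0$.
\item[(b)] The triple $(\ell,k,\beta)$ is one of
\begin{align*}
	(5,2,4),\ (7,2,5),\ (7,4,0),\ (7,4,5),\ (11,2,6),\ (11,4,0),\ (11,4,6),\ (11,8,6).
\end{align*}
\item[(c)] $\ell\ge13$, $\beta=\delta$, $\frac{\ell+5}{2}\le k\le\ell-3$,
$\ell\mid B_k$, and
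\begin{align}\label{EqFiniteCheck}
	S_{k-1}(\ell n+\delta)\equiv0\pmod{\ell}\qquad\text{for }0\le n<d(k-12a).
\end{align}
\end{enumerate}
\end{theorem}

We claim no novelty for the individual congruences in (a) and (b). By (c), a
nontrivial congruence with $\ell\ge13$ requires $\ell$ to be irregular and
$\ell\le2r-3$. The sufficiency of (c) comes from the following description of one
term of the $\ell$-dissection of (\ref{EqGenFunction}).

\begin{theorem}\label{TheoremDissection}
Let $\ell\ge5$ be prime and let $k>\frac{\ell+3}{2}$ be even and not divisible by
$\ell-1$. There is a modular form $H$ of weight $k-12a$ for $\mathrm{SL}_2(\Z)$,
with $\ell$-integral coefficients, such that
\begin{align}\label{EqDissection}
	\sum_{n=0}^\infty
	\left(S_{k-1}(\ell n+\delta)-\frac{B_k}{2k}\,p(\ell n+\delta)\right)q^n
	\equiv
	\aqprod{q}{q}{\infty}^{24a-\ell}H(q)
	\pmod{\ell}.
\end{align}
\end{theorem}

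Theorem \ref{TheoremCongruence} is a special case. For $\ell=389$ and $k=200$ we
have $a=17$, $\delta=308$, and $k>196$. The form $H$ has weight $-4$ and so is zero,
and the tables of irregular primes in \cite{Washington} give $389\mid B_{200}$.
If the exponent $r$ is allowed to vary, this congruence lifts to every power of
$389$.

\begin{theorem}\label{TheoremPowers}
For every $\alpha\ge1$ there are positive integers $m$ and $r$, with
$r\equiv199\pmod{388}$, such that $S_r(n)\equiv0\pmod{389^\alpha}$ whenever
$24n\equiv1\pmod{389^m}$.
\end{theorem}

The proofs use the theory of modular forms modulo $\ell$ due to Serre \cite{Serre2}
and Swinnerton-Dyer \cite{SwD}, and the theta cycles of Tate and Jochnowitz
\cite{Jochnowitz}. The application of these to Ramanujan congruences is due to
\cite{KO} and \cite{AB}. Bernoulli numbers enter because the Lambert series in
(\ref{EqGenFunction}) is an Eisenstein series with its constant term removed. It is
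therefore a sum of forms of two different weights, which must be separated.

Section 2 contains the facts on filtrations and the three lemmas that we need. The
theorems are proved in Section 3, and Section 4 discusses what remains open.

\section{Preliminary Identities}

Fix a prime $\ell\ge5$ and put $h=\frac{\ell-1}{2}$. Until the proof of Theorem
\ref{TheoremPowers}, all series have coefficients in $\F_\ell$. Let $E_k$ be the
Eisenstein series of weight $k$ with constant term $1$, let
$\Delta=q\aqprod{q}{q}{\infty}^{24}$, and define
\begin{align*}
	\theta\sum c(n)q^n&=\sum nc(n)q^n,
	&\left(\sum c(n)q^n\right)\Big\vert U&=\sum c(\ell n)q^n.
\end{align*}
Let $M_k$ be the space of reductions of the modular forms of weight $k$ for
$\mathrm{SL}_2(\Z)$ with $\ell$-integral rational coefficients, and let
$M=\sum_kM_k$. Since $E_{\ell-1}=1$, we have $M_k\subseteq M_{k+\ell-1}$. An element
$f$ of some $M_k$ is called homogeneous, of class $k$ modulo $\ell-1$. Its
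filtration $w(f)$ is the least $j$ with $f\in M_j$, and $w(0)=-\infty$. We use the
following standard facts; see \cite[Section 3]{SwD} and
\cite[Sections 1 and 2]{Serre2}.
\begin{enumerate}
\item[(F1)] The ring $M$ is graded by class. In particular, a sum of homogeneous
elements of distinct classes is zero only if each term is zero.
\item[(F2)] Each $f\in M_k$ is $P(E_4,E_6)$ for a unique $P\in\F_\ell[X,Y]$ that is
isobaric of weight $k$. The polynomial $A$ attached to $E_{\ell-1}$ has no repeated
factor, and $w(f)<k$ if and only if $A\mid P$. Hence $w(f^\ell)=\ell w(f)$.
\item[(F3)] If $f\in M_k$ is divisible by $q^j$, then $f/\Delta^j\in M_{k-12j}$.
Hence $w(f\Delta^j)=w(f)+12j$ for every homogeneous $f$.
\item[(F4)] We have $E_2=E_{\ell+1}$, $M_k|U\subseteq M_k$, and
$\theta M_k\subseteq M_{k+\ell+1}$. For homogeneous $f\ne0$, we have
$w(\theta f)=w(f)+\ell+1$ if and only if $\ell\nmid w(f)$.
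\end{enumerate}
From $(f|U)^\ell=f-\theta^{\ell-1}f$ we obtain Serre's inequality for homogeneous $f$,
\begin{align}\label{EqUFiltration}
	\ell\,w(f|U)\le w(f)+\ell^2-1.
\end{align}

For a power series $F$, define $c_F(n)$ and $\partial F$ by
\begin{align*}
	\frac{F}{\aqprod{q}{q}{\infty}}&=\sum_{n=0}^\infty c_F(n)q^n,
	&\partial F&=\theta F-\frac{E_2}{24}F.
\end{align*}
Logarithmic differentiation of $\aqprod{q}{q}{\infty}$ and $\Delta^D$ gives
\begin{align}\label{EqPartial}
	c_{\partial F}(n)&=\left(n-\tfrac{1}{24}\right)c_F(n),
	&\theta(F\Delta^D)&=(\partial F)\Delta^D.
\end{align}
Thus $\partial^\ell=\partial$, and $\partial$ raises the class of a homogeneous
element by $2$. As $12D\equiv h\pmod{\ell}$, (F3) and (F4) show that for homogeneous
$F\ne0$,
\begin{align}\label{EqStep}
	w(\partial F)\le w(F)+\ell+1,
	\quad\text{with equality if and only if }w(F)\not\equiv h+1\pmod{\ell}.
\end{align}

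For $s\in\F_\ell$ define operators $\Pi_s$ by
\begin{align*}
	\Pi_0&=1-\partial^{\ell-1},
	&\Pi_s&=-\sum_{j=1}^{\ell-1}s^{-j}\partial^j\quad(s\ne0).
\end{align*}
By (\ref{EqPartial}), $\Pi_s$ keeps the coefficients $c_F(n)$ with
$n\equiv\delta+s\pmod{\ell}$ and replaces the others by zero. So
(\ref{EqCongruence}) is equivalent to
\begin{align}\label{EqProjection}
	\Pi_s\sum_{n=1}^\infty\sigma_{k-1}(n)q^n=0,\qquad s=\beta-\delta.
\end{align}

The first lemma produces congruences.

\begin{lemma}\label{LemmaDissection}
If $k>\frac{\ell+3}{2}$ and $F\in M_k$, then for some $H\in M_{k-12a}$,
\begin{align*}
	\sum_{n=0}^\infty c_F(\ell n+\delta)q^n=\aqprod{q}{q}{\infty}^{24a-\ell}H.
\end{align*}
\end{lemma}
\begin{proof}
Put $g=(F\Delta^D)|U$. Since
$\Delta^D=q^D(q^{\ell^2};q^{\ell^2})_\infty/\aqprod{q}{q}{\infty}$ and
$D+\delta=\ell a$, we have
\begin{align*}
	g=q^a\aqprod{q}{q}{\infty}^{\ell}\sum_{n=0}^\infty c_F(\ell n+\delta)q^n.
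\end{align*}
As $\ell-1$ divides $12D$, the series $g$ is homogeneous of class $k$. By
(\ref{EqUFiltration}),
\begin{align*}
	\ell\,w(g)\le k+\tfrac{3}{2}(\ell^2-1)
	=\ell(k+\ell-1)-(\ell-1)\left(k-\tfrac{\ell+3}{2}\right)
	<\ell(k+\ell-1).
\end{align*}
Therefore $g\in M_k$, and by (F3) we may take $H=g/\Delta^a$.
\end{proof}

The other two lemmas rule congruences out. For $F=1$ the next one, including the
comparison of coefficients at the end of its proof, is essentially the argument of
Ahlgren and Boylan \cite{AB}.

\begin{lemma}\label{LemmaCycle}
Let $\ell\ge7$, and let $F$ be homogeneous with $\partial F\ne0$ and
$w(F)=k\le h+1$. Then either
\begin{align}\label{EqCycle}
	w(\partial^jF)=\ell+3-k+(j+k-h-2)(\ell+1)
	\qquad\text{for }h+2-k\le j\le\ell-1,
\end{align}
or else $\ell\in\{7,11\}$, $k\in\{0,4\}$, and $\partial^{h+2-k}F\in M_{4-k}$. In both
cases $w(\partial^{h+2-k}F)\le\ell+3-k$.
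\end{lemma}
\begin{proof}
Because $\partial^\ell=\partial$, no $\partial^jF$ is zero. By (\ref{EqStep}), we
have $w(\partial^jF)=k+j(\ell+1)$ for $0\le j\le h+1-k$, and the inequality in
(\ref{EqStep}) is strict at the next step. The series $F^*=\partial^{h+2-k}F$ has
class $\ell+3-k$, and
\begin{align*}
	k+(h+2-k)(\ell+1)=\ell+3-k+(h+2-k)(\ell-1).
\end{align*}
Since also $w(F^*)\ge0$, there is an integer $t$ such that
\begin{align*}
	w(F^*)=\ell+3-k+t(\ell-1),\qquad -1\le t\le h+1-k.
\end{align*}
In particular, $w(F^*)\equiv3-k-t\pmod{\ell}$.

Suppose $t\ge1$. For $0\le i\le h+k-2$ the integer $3-k-t+i$ lies in $[2-h,h]$, so
it is not congruent to $h+1$ modulo $\ell$. Applying (\ref{EqStep}) a total of
$h+k-1$ times gives
\begin{align*}
	w(\partial^\ell F)=w(F^*)+(h+k-1)(\ell+1)>k+\ell+1\ge w(\partial F),
\end{align*}
which contradicts $\partial^\ell=\partial$.

If $t=0$, then $3-k+i$ lies in $[2-h,h]$ for $0\le i\le h+k-3$, and (\ref{EqStep})
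gives (\ref{EqCycle}).

Finally suppose $t=-1$, so that $w(F^*)=4-k$. As $M_2=0$, we have $k\in\{0,4\}$, and
$F$ and $F^*$ are nonzero multiples of $1$ and $E_4$ in some order. Now
$c_1(0)=c_1(1)=c_{E_4}(0)=1$ and $c_{E_4}(1)=241$. Using (\ref{EqPartial}) at $n=0$
and $n=1$, we find
\begin{align*}
	(-23)^{h+2}&\equiv241\pmod{\ell}\quad\text{if }k=0,
	&241\,(-23)^{h-2}&\equiv1\pmod{\ell}\quad\text{if }k=4.
\end{align*}
Either congruence forces $\ell\ne23$ and $241\equiv\pm529\pmod{\ell}$. So $\ell$
divides $288$ or $770$, and hence $\ell\in\{7,11\}$.
\end{proof}

When $k=\ell-1$ the constant term of the Eisenstein series is not $\ell$-integral,
and we need a different argument. The idea of using (\ref{EqArtinSchreier}) below is
due to Serre \cite{Serre1}.

\begin{lemma}\label{LemmaLambert}
The series $L=\sum_{n\ge1}\sigma_{\ell-2}(n)q^n$ is not in the field of fractions of
$M$.
\end{lemma}
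\begin{proof}
Modulo $\ell$ we have $\sigma_{\ell-2}(\ell n)\equiv\sigma_{\ell-2}(n)$ for all $n$,
and $\sigma_{\ell-2}(n)\equiv n^{\ell-2}\sigma_1(n)$ for $\ell\nmid n$. Therefore
\begin{align}\label{EqArtinSchreier}
	L-L^\ell=\psi,\qquad\text{where }\psi=-\tfrac{1}{24}\theta^{\ell-2}E_2.
\end{align}
Since $M_2=0$, we have $w(E_2)=\ell+1$. By (F4), $w(\psi)=\ell^2-1$, and so $\psi$
has class $0$.

Suppose $L$ is in the field of fractions of $M$. By (F1), each $c\in\F_\ell^\times$
gives an automorphism $\langle c\rangle$ of this field that multiplies elements of
class $j$ by $c^j$. It fixes $\psi$, so $\langle c\rangle L-L\in\F_\ell$ by
(\ref{EqArtinSchreier}). The map $c\mapsto\langle c\rangle L-L$ is a homomorphism
between groups of coprime orders, so every $\langle c\rangle$ fixes $L$. Replacing a
denominator of $L$ by the product of its conjugates, we can write $L$ as a quotient
of two elements of class $0$, which we may take to lie in the same $M_N$.

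Let $x\in\F_\ell(X,Y)$ be the quotient of the two corresponding polynomials, and let
$\Psi$ be the polynomial of weight $\ell^2-1$ attached to $\psi$. After clearing
denominators, the uniqueness in (F2) turns (\ref{EqArtinSchreier}) into
\begin{align*}
	x-x^\ell=\frac{\Psi}{A^{\ell+1}}.
\end{align*}
By (F2), some irreducible factor of $A$ does not divide $\Psi$, and along this factor
the right side has a pole of order exactly $\ell+1$. But every pole of $x-x^\ell$ has
order divisible by $\ell$.
\end{proof}

\section{Proofs of Theorems \ref{TheoremMain}, \ref{TheoremDissection}, and \ref{TheoremPowers}}

For even $k\ge4$ not divisible by $\ell-1$, the number $B_k/2k$ is $\ell$-integral.
We write
\begin{align*}
	b&=\frac{B_k}{2k},
	&G&=-b+\sum_{n=1}^\infty\sigma_{k-1}(n)q^n.
\end{align*}
Then $G$ is a modular form of weight $k$, and (\ref{EqGenFunction}) gives
\begin{align}\label{EqCG}
	c_G(n)=S_{k-1}(n)-b\,p(n).
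\end{align}

\begin{proof}[Proof of Theorem \ref{TheoremDissection}]
Apply Lemma \ref{LemmaDissection} to $G$ and use (\ref{EqCG}).
\end{proof}

We prove Theorem \ref{TheoremMain} in four cases. Throughout we use the theorem of
Ahlgren and Boylan, which says that $\Pi_{\beta-\delta}1=0$ exactly when
(\ref{EqRamanujan}) holds.

\begin{proof}[Proof of Theorem \ref{TheoremMain} for $k=2$]
Here $S_r(\ell n+\beta)\equiv\beta\,p(\ell n+\beta)\pmod{\ell}$. So
(\ref{EqCongruence}) holds if and only if $\beta=0$ or (\ref{EqRamanujan}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain} for $k=\ell-1$]
We must show that there is no congruence. The operator $\Pi_s$ commutes with
multiplication by $L^\ell$, so (\ref{EqProjection}) and (\ref{EqArtinSchreier}) would
give
\begin{align*}
	L^\ell\,\Pi_s1+\Pi_s\psi=0.
\end{align*}
Both $\Pi_s1$ and $\Pi_s\psi$ lie in $M$. If $\Pi_s1\ne0$, then $L=L^\ell+\psi$ lies
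in the field of fractions of $M$, contrary to Lemma \ref{LemmaLambert}. Thus
(\ref{EqRamanujan}) holds. These three cases fail at $n=0$, because
\begin{align*}
	S_3(4)&=7+3\cdot2^3+3^3+4^3\equiv2\pmod{5},\\
	S_5(5)&=12+4\cdot2^5+2\cdot3^5+4^5+5^5\equiv1\pmod{7},\\
	S_9(6)&=19+8\cdot2^9+4\cdot3^9+2\cdot4^9+5^9+6^9\equiv1\pmod{11}.
	\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain} for $k=4$ and $\ell\in\{7,11\}$]
Ramanujan's congruences say that $\partial^{\ell-1}1=1$, so (\ref{EqCycle}) fails for
$F=1$. By Lemma \ref{LemmaCycle}, $\partial^{h+2}1$ is a multiple of $E_4$, and the
constant terms show that $E_4=(-24\partial)^{h+2}1$. Since
$c_{E_4}(n)=p(n)+240S_3(n)$, we obtain
\begin{align*}
	240\,S_3(n)\equiv\left((1-24n)^{h+2}-1\right)p(n)\pmod{\ell}.
\end{align*}
For both primes $h+2$ is coprime to $\ell-1$, so the first factor on the right
vanishes exactly when $\ell\mid n$. Hence (\ref{EqCongruence}) holds if and only if
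$\beta=0$ or $\beta=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain} in the remaining cases]
Now $4\le k\le\ell-3$, and either $\ell\ge13$, or $\ell=11$ and $k\in\{6,8\}$.
Condition (\ref{EqProjection}) reads $\Pi_s(G+b)=0$. As $G\ne0$ and $k<\ell-1$, we
have $w(G)=k$.

We first check that $\partial G\ne0$. By (\ref{EqCG}),
\begin{align*}
	c_G(0)=-b,\qquad c_G(1)=1-b,\qquad c_G(2)=2^{k-1}+2-2b.
\end{align*}
If $\partial G=0$, then (\ref{EqPartial}) at $n=0,1,2$ gives in turn $b=0$,
$\ell=23$, and $2^{k-2}\equiv-1\pmod{23}$. This is impossible, as $2$ has order $11$
modulo $23$. Lemma \ref{LemmaCycle} therefore shows that $G$ satisfies
(\ref{EqCycle}) whenever $k\le h+1$.

Suppose that $\Pi_s(G+b)=0$ with $s\ne0$. Put $m=k/2$, so that $2\le m\le h-1$. The
classes of $\partial^jG$ and $\partial^j1$ are $k+2j$ and $2j$. By (F1) the terms of
class $k+2$ in $\Pi_s(G+b)$ sum to zero, that is,
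\begin{align}\label{EqFourTerms}
	s^{-1}\partial G+s^{-h-1}\partial^{h+1}G
	+bs^{-m-1}\partial^{m+1}1+bs^{-m-h-1}\partial^{m+h+1}1=0.
\end{align}
Lemma \ref{LemmaCycle} gives $w(\partial^{h+2}1)\le\ell+3$. Hence by (\ref{EqStep}),
\begin{align*}
	w(\partial G)&\le k+\ell+1,\\
	w(\partial^{m+1}1)&\le(m+1)(\ell+1),\\
	w(\partial^{m+h+1}1)&\le\ell+3+(m-1)(\ell+1).
\end{align*}
The second bound is the largest, so (\ref{EqFourTerms}) implies
$w(\partial^{h+1}G)\le(m+1)(\ell+1)$. On the other hand,
\begin{align*}
	w(\partial^{h+1}G)=
	\begin{cases}
		\ell+3-k+(k-1)(\ell+1)&\text{if }k\le h+1,\\
		k+(h+1)(\ell+1)&\text{if }k\ge h+2.
	\end{cases}
\end{align*}
The first line is (\ref{EqCycle}). The second follows from (\ref{EqStep}), since in
that case none of $k,k+1,\dots,k+h$ is congruent to $h+1$ modulo $\ell$. Both values
exceed $(m+1)(\ell+1)$, because $k-1\ge m+1$ and $h+1>m+1$. This contradiction shows
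that a congruence requires $s=0$, which means $\beta=\delta$.

The series $\Pi_0G$ and $\Pi_01$ have the distinct classes $k$ and $0$. By (F1),
$\Pi_0(G+b)=0$ is equivalent to the two conditions
\begin{align}\label{EqTwoConditions}
	\partial^{\ell-1}G=G,\qquad b\,\Pi_01=0.
\end{align}
By (\ref{EqCycle}) and (\ref{EqStep}), respectively,
\begin{align*}
	w(\partial^{\ell-1}G)=
	\begin{cases}
		\ell+3-k+(h+k-2)(\ell+1)&\text{if }k\le h+1,\\
		k+(\ell-1)(\ell+1)&\text{if }k=h+2.
	\end{cases}
\end{align*}
Both values exceed $k$, so the first condition in (\ref{EqTwoConditions}) forces
$k\ge h+3=\frac{\ell+5}{2}$.

For $\ell=11$ this leaves only $(\ell,k,\beta)=(11,8,6)$. That congruence holds by
(\ref{EqDissection}), since $H$ has weight $-4$ and $11\mid p(11n+6)$.

For $\ell\ge13$ we have $\Pi_01\ne0$, so the second condition in
(\ref{EqTwoConditions}) says that $\ell\mid B_k$. As (\ref{EqFiniteCheck}) is part of
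(\ref{EqCongruence}), all of the conditions in (c) are necessary. Conversely, assume
(c) and put $d=d(k-12a)$. Then $b=0$, and by (\ref{EqFiniteCheck}) the reduction of
the form $H$ in (\ref{EqDissection}) is divisible by $q^d$. By (F3),
$H/\Delta^d\in M_{k-12a-12d}$, and this space is zero. So $H=0$, and
(\ref{EqDissection}) becomes (\ref{EqCongruence}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremPowers}]
Let $\ell=389$. Series now have coefficients in $\Z_\ell$, and $c_F(n)$ is defined as
before.

We first choose $r$. By Iwasawa's construction of the $\ell$-adic $L$-function
\cite[Theorem 7.10]{Washington}, there is an $f\in\Z_\ell[[T]]$ such that
\begin{align*}
	f\left((1+\ell)^{1-k}-1\right)=-(1-\ell^{k-1})\frac{B_k}{k}
	\qquad\text{for positive }k\equiv200\pmod{388}.
\end{align*}
Since $\ell\mid B_{200}$, we have $\ell\mid f(0)$. It is known that
\begin{align*}
	\frac{B_j}{j}\not\equiv\frac{B_{j+\ell-1}}{j+\ell-1}\pmod{\ell^2}
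\end{align*}
for every irregular pair $(\ell,j)$ with $\ell<125000$; see \cite{Wagstaff} and
\cite[Section 10.3]{Washington}. So $f'(0)$ is a unit, and by Hensel's lemma $f$ has a
zero in $\ell\Z_\ell$. The above points $(1+\ell)^{1-k}-1$ are dense in
$\ell\Z_\ell$. We may therefore fix $k\equiv200\pmod{388}$ with
$b\equiv0\pmod{\ell^\alpha}$, and we take $r=k-1$.

Next we iterate an operator of the kind used for $p(n)$ by Folsom, Kent, and Ono
\cite{FKO}. Let $\mathcal{M}$ be the module of $\ell$-adic modular forms of weight
$k$, in the sense of \cite{Serre2}, with coefficients in $\Z_\ell$. We use three
facts from \cite[Sections 1--3]{Serre2}. Forms on $\Gamma_0(\ell)$ with rational
coefficients are $\ell$-adic modular forms. The operators $U$ and $q\mapsto q^\ell$
preserve $\ell$-adic modular forms and their weights. An $\ell$-adic modular form
congruent to $1$ modulo $\ell$ may be raised to any power in $\Z_\ell$.

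The series $Z(q)=\aqprod{q}{q}{\infty}^{2\ell}/(q^\ell;q^\ell)_\infty^2$ is a form of
weight $\ell-1$ on $\Gamma_0(\ell)$ and is congruent to $1$ modulo $\ell$. Hence
\begin{align*}
	\Phi=\frac{q^D(q^{\ell^2};q^{\ell^2})_\infty}{\aqprod{q}{q}{\infty}}
	=\Delta^D\left(Z(q)^\ell Z(q^\ell)\right)^{-1/2}
\end{align*}
is an $\ell$-adic modular form of weight $0$, and $\Phi\equiv\Delta^D\pmod{\ell}$.
So $\mathcal{U}F=(F\Phi)|U^2$ defines an operator on $\mathcal{M}$, and
\begin{align}\label{EqIterate}
	c_{\mathcal{U}F}(n)=c_F(\ell^2n-D),
	\qquad 24(\ell^2n-D)-1=\ell^2(24n-1).
\end{align}

The reduction of any $F\in\mathcal{M}$ is homogeneous of class $200$, and we write
$w(F)$ for its filtration. If this reduction is nonzero, two applications of
(\ref{EqUFiltration}) give
\begin{align*}
	w(\mathcal{U}F)<\frac{w(F)}{\ell^2}+\ell+\frac32.
\end{align*}
The right side is less than $w(F)$ when $w(F)\ge\ell+2$. So some $\mathcal{U}^jF$
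has filtration at most $\ell+1=390$, and therefore reduces into $M_{200}$. By Lemma
\ref{LemmaDissection} and (\ref{EqIterate}),
$\mathcal{U}^{j+1}F\equiv0\pmod{\ell}$.

Dividing by $\ell$ gives another element of $\mathcal{M}$, so the argument can be
repeated. Starting from $F=G$, we find a $J\ge1$ with
$\mathcal{U}^JG\equiv0\pmod{\ell^\alpha}$. By (\ref{EqIterate}), this means that
$\ell^\alpha\mid c_G(n)$ whenever $24n\equiv1\pmod{\ell^{2J}}$. The theorem follows
from (\ref{EqCG}), with $m=2J$.
\end{proof}

\section{Remarks}

Condition (\ref{EqFiniteCheck}) cannot be dropped. The irregular pair
$(\ell,k)=(37,32)$ satisfies the other conditions in (c), with $\delta=17$, but
$S_{31}(17)\equiv18\pmod{37}$. The only other irregular pairs with $\ell\le79$ are
$(59,44)$ and $(67,58)$. So for odd $r\le41$ and $\ell\ge5$, the lists (a) and (b)
are complete. We have not determined whether $389$ is the least prime that occurs in
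(c), and we do not know whether infinitely many primes occur.

Theorem \ref{TheoremDissection} also gives information at regular primes. Taking
$k=12a+2$, we obtain for every prime $\ell\ge5$ that
\begin{align*}
	S_{12a+1}(\ell n+\delta)
	\equiv\frac{B_{12a+2}}{24a+4}\,p(\ell n+\delta)\pmod{\ell}.
\end{align*}
For example, $S_{13}(17n+5)\equiv p(17n+5)\pmod{17}$.

By a result of Bacher and Manivel \cite{BM}, $S_r(n)$ is also the sum of the
$(r-1)$st powers of the hook lengths of all partitions of $n$. Our theorems can
therefore be read as statements about the even moments of hook lengths.

We have not treated even $r$, which includes the total number of parts $S_0(n)$. In
that case the Lambert series in (\ref{EqGenFunction}) does not come from a modular
form, and the filtration arguments of Section 2 do not apply.

\end{document}
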